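\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\pole}{pole}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}

\title{Bounded coefficients and inclusion-exclusion for Schubert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $k$, the permutations whose Schubert polynomials have all coefficients at most $k$ are characterized by finitely many avoided patterns, of length $O(k^2\log(k+1))$. The case $k=1$ is due to Fink, M\'esz\'aros and St.~Dizier. We also extend their inequality for the deletion of one entry of a permutation to a positivity theorem for the deletion of any set of entries. This proves the conjecture of Gao that $\Sch_w(1,\ldots,1)$ is a nonnegative combination of pattern counts, and the inclusion-exclusion conjecture of M\'esz\'aros and Tanjaya.
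\end{abstract}

\maketitle

\section{Introduction}

The coefficients of the Schubert polynomials $\Sch_w$ of Lascoux and Sch\"utzenberger \cite{LS} are the weight multiplicities of modules constructed by Kra\'skiewicz and Pragacz \cite{KP}. Fink, M\'esz\'aros and St.~Dizier \cite{FMS} tied these coefficients to permutation patterns in two ways. They showed that all coefficients of $\Sch_w$ are $0$ or $1$ exactly when $w$ avoids twelve patterns, and that $\Sch_w$ dominates a monomial multiple of $\Sch_\sigma$ when $\sigma$ arises from $w$ by deleting one entry. In this paper we ask what happens when the bound $1$ is replaced by any bound, and the single entry by any set of entries.

Our first main result is that finitely many patterns always suffice.

\begin{theorem}\label{thm:bounded}
Let $k\geq 1$. If $\Sch_w$ has a coefficient greater than $k$, then $w$ contains a pattern $\sigma$ of length at most
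\[730\,k(k+1)\lceil\log_2(k+1)\rceil\]
such that $\Sch_\sigma$ has a coefficient greater than $k$. Consequently, there is a finite set of patterns which $w$ avoids if and only if all coefficients of $\Sch_w$ are at most $k$.
\end{theorem}

Closure of this class under pattern containment follows from \cite{FMS}. The case $k=1$ was extended to all flagged Weyl modules by Guo, Lin and Peng \cite{GLP}, and Billey and Pawlowski \cite{BP} proved an analogous finiteness theorem for the number of Edelman--Greene tableaux. We do not determine the optimal length in Theorem~\ref{thm:bounded}; Proposition~\ref{prop:lower} shows that it is at least $2k+4$.

To state our second main result, fix $w\in S_n$ with Rothe diagram $D(w)$. For $A\subseteq[n]$, let $w\setminus A$ be the pattern left after deleting the entries in positions $A$. Let $M_A$ be the product of $x_i$ over the boxes $(i,j)\in D(w)$ with $i\in A$ or $j\in w(A)$. For $K\subseteq[n]$, set
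\[F_{w,K}=\sum_{A\subseteq K}(-1)^{|A|}\,M_A\,\Sch_{w\setminus A}(x_i: i\notin A),\]
where the variables are listed in increasing order.

\begin{theorem}\label{thm:ie}
Let $w\in S_n$ and $K\subseteq[n]$.
\begin{itemize}
\item[(a)] The quotient $F_{w,K}/M_{[n]}$ is a polynomial with nonnegative integer coefficients in
\[\frac{x_1}{x_2}-1,\quad\frac{x_2}{x_3}-1,\quad\ldots,\quad\frac{x_{n-1}}{x_n}-1.\]
\item[(b)] If no occurrence of $1423$ or $1432$ in $w$ has both of its last two positions in $K$, then $F_{w,K}\in\Z_{\geq0}[x_1,\ldots,x_n]$.
\end{itemize}
\end{theorem}

The hypothesis of (b) is vacuous when $|K|=1$, and this case is \cite[Theorem 1.2]{FMS}. The case of (b) in which $w$ avoids both patterns is the main theorem of M\'esz\'aros and Tanjaya \cite{MT}. Example~\ref{ex:fail} shows that (b) cannot hold without a hypothesis, however the monomials $M_A$ are chosen. Part (a) needs none, and setting all variables to $1$ gives the following. Write $p_\sigma(w)$ for the number of occurrences of $\sigma$ in $w$.

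\begin{corollary}\label{cor:gao}
We have $F_{w,K}(1,\ldots,1)\geq0$ for all $w$ and $K$. In particular, there are integers $c_\sigma\geq0$, indexed by the patterns of all lengths $0,1,2,\ldots$, such that for every permutation $w$,
\[\Sch_w(1,\ldots,1)=\sum_\sigma c_\sigma\,p_\sigma(w).\]
\end{corollary}

The first assertion was conjectured in \cite{MT}. The second was conjectured by Gao \cite[Conjecture 3.2]{Gao}, and independently by Gaetz, following a bound of Weigandt \cite{Wei}; see also \cite{GL}. The inequality $c_\sigma\geq 0$ was known when $\sigma$ avoids both $1423$ and $1432$ \cite{MT}, when it avoids $1243$ \cite{Den}, and when it avoids either $1423$ or $1342$ \cite{BGGL}. We do not treat the analogue for Grothendieck polynomials conjectured by Dennin \cite{Den}.

Both main results follow from statements about flagged Weyl modules of a wider class of diagrams, namely Propositions~\ref{prop:columns} and~\ref{prop:rows} and Theorem~\ref{thm:ie2}.

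\subsection*{Outline of this paper}
Section~\ref{sec:background} describes flagged Weyl modules as spaces of sections on Bott--Samelson varieties. In Section~\ref{sec:large} we show that a large coefficient is already visible on few columns and few rows, and in Section~\ref{sec:patterns} we deduce Theorem~\ref{thm:bounded}. Section~\ref{sec:ie}, which depends only on Section~\ref{sec:background}, proves Theorem~\ref{thm:ie} and Corollary~\ref{cor:gao}.

\section{Flagged Weyl modules and Bott--Samelson varieties}\label{sec:background}

In this section we fix notation and collect the geometry we need. The geometric model is that of Magyar \cite{Mag}.

A \emph{diagram} is a list $D=(D_1,\ldots,D_m)$ of subsets of $[n]$, its \emph{columns}. The elements of $[n]$ are its \emph{rows}. Put $x^D=\prod_c\prod_{i\in D_c}x_i$. For $X,G\subseteq[n]$, write $X\leq G$ if $|X|=|G|$ and $|X\cap[t]|\geq|G\cap[t]|$ for all $t$. Equivalently, some bijection $X\to G$ weakly increases every element, and then the order-preserving one does. Write $C\leq D$ if $C_c\leq D_c$ for all $c$.

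Let $N\subseteq\GL_n(\CC)$ be the group of upper unitriangular matrices, and let $Y=(y_{ij})$ be its generic element. Let $Y[X,G]$ be the submatrix with rows $X$ and columns $G$; its determinant is nonzero exactly when $X\leq G$. The \emph{flagged Weyl module} of $D$ is
\[\M_D=\Span\{p_C\mid C\leq D\}\subseteq\CC[N],\qquad p_C=\prod_c\det Y[C_c,D_c].\]
Give $y_{ij}$ the weight $x_i/x_j$, so that $p_C$ has weight $x^C/x^D$. A \emph{fiber} of $D$ is the set of all $C\leq D$ with a given monomial $x^C$. The $p_C$ with $C$ in a fiber span a weight space of $\M_D$, and the \emph{dual character} is
\[\chi_D=\sum_\alpha\dim\Span\{p_C\mid x^C=x^\alpha\}\;x^\alpha.\]
The definition in \cite{FMS} leaves the diagonal of $Y$ generic. This gives the same $\chi_D$, because all $p_C$ are then homogeneous of the same degree in each column of $Y$.

We index the columns of a Rothe diagram by positions, so that column $w_c$ in the usual picture is
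\[D(w)_c=\{i<c\mid w_i>w_c\}.\]

\begin{theorem}[\cite{KP}]\label{thm:kp}
For every permutation $w$, we have $\Sch_w=\chi_{D(w)}$.
\end{theorem}

For $R\subseteq[n]$ and $J\subseteq[m]$, the \emph{subdiagram} $D[R,J]=(D_c\cap R)_{c\in J}$ is a diagram with ordered row set $R$. Its dual character is taken in the variables $x_i$, $i\in R$. Note that $D(w)[I,I]$ is the Rothe diagram of the pattern of $w$ in positions $I$. Let $N_R\subseteq N$ be the subgroup where $y_{ij}=0$ for $i<j$ unless $i,j\in R$. On $N_R$, the minor $\det Y[C_c,D_c]$ equals $\pm\det Y[C_c\cap R,D_c\cap R]$ if $C_c$ and $D_c$ agree outside $R$, and vanishes otherwise. Also $\det Y[D_c,D_c]=1$. Hence there are weight-preserving maps
\begin{equation}\label{eq:maps}
\M_{D[[n],J]}\twoheadrightarrow\M_{D[R,J]}\hookrightarrow\M_{D[R,[m]]},
\end{equation}
given by restriction to $N_R$ and by inclusion.

\begin{definition}
We call $D$ a \emph{quadrant diagram} if there are distinct real numbers $q_1,\ldots,q_n,h_1,\ldots,h_m$ and integers $r_1,\ldots,r_m$ such that $D_c=\{i\in[n]\mid i\leq r_c,\ q_i>h_c\}$ for all $c$.
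\end{definition}

Rothe diagrams are quadrant diagrams. The class is closed under passing to subdiagrams, repeating columns, and adding columns of the form $[b]$. It is also closed under transposition, provided that the columns are first sorted by decreasing $r_c$.

For any word $\mathbf{i}=(i_1,\ldots,i_l)$ in $[n-1]$, the \emph{Bott--Samelson variety} $Z_{\mathbf i}$ consists of the sequences $(F^0,\ldots,F^l)$ of complete flags in $\CC^n$ such that $F^0$ is the standard flag and $F^s$ differs from $F^{s-1}$ at most in dimension $i_s$. It is smooth, irreducible and projective, and the divisors $\{F^s=F^{s-1}\}$ are irreducible and have simple normal crossings. If $\mathbf i$ is reduced, then $F^l$ maps the complement of these divisors isomorphically onto a Schubert cell \cite[Section 2.2]{BK}.

\begin{theorem}[{Kumar, Mathieu; see \cite[Section 1.3]{LM}}]\label{thm:bw}
Let $\mathbf i$ be any word, and let $V_1,\ldots,V_m$ be tautological bundles $F^s_h$ on $Z_{\mathbf i}$, with repetitions allowed. Then $\bigotimes_c\det V_c^*$ has no higher cohomology, and its global sections are spanned by the products of one Pl\"ucker coordinate of each $V_c$.
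\end{theorem}

For a column $c$ of a diagram, set
\[\Phi(c)=\{(i,j)\mid i<j,\ i\notin D_c,\ j\in D_c\}.\]
If $E$ is a list of columns of $D$, possibly with repetitions, let $\M_E$ be the corresponding flagged Weyl module, and let $m_\beta(E)$ count the entries $c$ of $E$ with $\beta\in\Phi(c)$.

\begin{proposition}\label{prop:model}
Let $D$ be a quadrant diagram. There is a Bott--Samelson variety $Z$ with an open $N$-orbit $Z^\circ=N\cdot o$, where $o$ is fixed by the diagonal matrices, such that the following hold.
\begin{itemize}
\item[(i)] The orbit $Z^\circ$ is an affine space. Its complement is a simple normal crossing divisor with components $Z_\beta$ indexed by the pairs $\beta=(i,j)$ with $i<j$ and $q_i<q_j$.
\item[(ii)] The line bundles $\LL_c=\OO(\sum_{\beta\in\Phi(c)}Z_\beta)$ are globally generated. For every list $E$ of columns, $\LL_E=\bigotimes_{c\in E}\LL_c$ has no higher cohomology, and
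\[\M_E=H^0(Z,\LL_E)=\{f\in\CC[Z^\circ]\mid\pole_\beta(f)\leq m_\beta(E)\text{ for all }\beta\}.\]
Here $\pole_\beta$ is the order of the pole along $Z_\beta$, and $\CC[Z^\circ]\subseteq\CC[N]$ via the orbit map.
\item[(iii)] Every nonzero $f\in\CC[Z^\circ]$ has $\pole_\beta(f)\geq0$ for all $\beta$.
\end{itemize}
\end{proposition}

\begin{proof}
Start with the list $(1,\ldots,n)$. For $j=2,\ldots,n$ in turn, move $j$ to the left by adjacent transpositions past all $i<j$ with $q_i<q_j$. Each pair in (i) is interchanged exactly once, so the transpositions form a reduced word $\mathbf i$. Let $Z=Z_{\mathbf i}$, and let $o$ be the sequence of coordinate flags of the successive lists. If step $s$ interchanges the pair $\beta$, put $Z_\beta=\{F^s=F^{s-1}\}$. This gives (i).

After $j$ has moved, the first $j$ entries are $[j]$ sorted by decreasing $q$. So each $D_c$ is a prefix of one of the lists, and there is a tautological bundle $V_c$ whose fiber at $o$ is the coordinate subspace of $D_c$. The Pl\"ucker coordinates of $V_c$ at $Y\cdot o$ are the minors $\det Y[C_c,D_c]$, and the one with $C_c=D_c$ does not vanish on $Z^\circ$. By Theorem~\ref{thm:bw}, part (ii) follows once we show that this coordinate has divisor $\sum_{\beta\in\Phi(c)}Z_\beta$.

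Let step $s$ interchange $\beta=(i,j)$, and consider the curve $\PP^1\to Z$ given by $\tau\mapsto(1+\tau E_{ij})\cdot o$. The flags $F^0,\ldots,F^{s-1}$ are constant on it. As $\tau\to\infty$, each later flag tends to the coordinate flag of its list with $i$ and $j$ transposed. So the point $\tau=\infty$ lies on $Z_\beta$ and on no other boundary component. The curve meets $Z_\beta$ transversally, because $F^s_{i_s}$ traces out its pencil isomorphically. The order of vanishing of our coordinate along $Z_\beta$ is therefore the degree of $\det V_c^*$ on the curve. This is $1$ if $\beta\in\Phi(c)$ and $0$ otherwise.

For (iii), the elements of $\CC[Z^\circ]$ vanishing along $Z_\beta$ form an $N$-submodule. If it were nonzero, it would contain a nonzero invariant of the unipotent group $N$, that is, a nonzero constant.
\end{proof}

We will also need a version without flags. Let $e_G\in\bigwedge^{|G|}\CC^n$ denote the wedge of the basis vectors indexed by $G$.

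\begin{lemma}\label{lem:unflagged}
Let $D$ be a quadrant diagram. There are a smooth projective variety $X$ and line subbundles $\LL_c^{-1}\subseteq\OO_X\otimes\bigwedge^{|D_c|}\CC^n$ with the following property. For each $J\subseteq[m]$, the bundle $\LL_J$ has no higher cohomology, and restriction of linear forms identifies $H^0(X,\LL_J)$ with the dual of the $\GL_n$-module generated by $\bigotimes_{c\in J}e_{D_c}$.
\end{lemma}

\begin{proof}
Precede the word $\mathbf i$ above by a reduced word for the longest permutation. Let $X$ be the resulting Bott--Samelson variety, and let $\LL_c=\det V_c^*$. The last $l+1$ flags of a point of $X$ range over $\GL_n\cdot Z$, in which $\GL_n\cdot o$ is dense. So a linear form gives the zero section exactly when it vanishes on the orbit of $\bigotimes_{c\in J}e_{D_c}$. Now apply Theorem~\ref{thm:bw}.
\end{proof}

\section{Diagrams with a large coefficient}\label{sec:large}

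Let $\mu(D)$ be the largest coefficient of $\chi_D$. By \eqref{eq:maps}, passing to a subdiagram cannot increase $\mu$, as was first shown in \cite[Section 5]{FMS}. The goal of this section is to find a small subdiagram with $\mu>k$ inside any quadrant diagram with $\mu>k$. We begin with three lemmas valid for all diagrams.

\begin{lemma}\label{lem:combine}
Let $D'$ and $D''$ be subdiagrams of $D$. If they have no common column, then $\mu(D)\geq\mu(D')+\mu(D'')-1$. If they have no common row, then $\mu(D)\geq\mu(D')\mu(D'')$.
\end{lemma}

\begin{proof}
In the first case we may assume that both use all rows, so that $\M_{D'}\M_{D''}\subseteq\M_D$. Weight spaces of dimensions $d'$ and $d''$ have $d'$ and $d''$ leading monomials in a monomial order, and these have at least $d'+d''-1$ distinct products. In the second case we may assume that both use all columns, with row sets $R'$ and $R''$. Minors factor on the subgroup $N_{R'}\times N_{R''}$, so restriction maps $\M_D$ onto $\M_{D'}\otimes\M_{D''}$.
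\end{proof}

The \emph{lowest form} of a nonzero polynomial in the $y_{ij}$ is its homogeneous component of least total degree. Polynomials with linearly independent lowest forms are linearly independent.

\begin{lemma}\label{lem:lowest}
Let $X\subseteq[n]\setminus D_c$ and $G\subseteq D_c$ satisfy $X\leq G$. Then $\det Y[(D_c\setminus G)\cup X,D_c]$ has lowest form $\pm\det Y[X,G]$. In particular, column $c$ has a minor with lowest form $\pm y_{ij}$ for each $(i,j)\in\Phi(c)$.
\end{lemma}

\begin{proof}
Each nonzero term of the determinant takes a variable from every row in $X$. The terms with no other variable take the diagonal entry $1$ from every row in $D_c\setminus G$.
\end{proof}

The next lemma is a flagged variant of Ryser's interchange theorem \cite{Rys}.

\begin{lemma}\label{lem:connected}
Any two diagrams in a fiber of $D$ are joined by a sequence in that fiber whose consecutive members differ in only two columns.
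\end{lemma}

\begin{proof}
Form a network with a node $(t,c)$ for each cell and a node $\rho_t$ for each row. A diagram $C$ puts the value $1$ or $0$ on the arc $(t,c)\to\rho_t$ according as $t\in C_c$ or not. It puts the value $|C_c\cap[t]|-|D_c\cap[t]|$ on the vertical arc $(t+1,c)\to(t,c)$. The fiber of $x^\alpha$ is thus the set of nonnegative integer flows with unit supply at each box of $D$, demand $\alpha_t$ at $\rho_t$, and value at most $1$ on the arcs into row nodes. The difference $C'-C$ of two such flows is a sum of simple cycles, each agreeing with it in sign on every arc of the cycle. Adding these one at a time stays in the fiber. So we may assume that $C'-C$ is a simple cycle $\gamma$, and we use induction on its number of row nodes.

Let $t$ be maximal with $\rho_t$ on $\gamma$. From $\rho_t$, the cycle runs up two distinct columns $c,c'$ and leaves them at row nodes $\rho_s,\rho_{s'}$, say with $s'\leq s<t$. If $s=s'$, then $\gamma$ involves only these two columns. Otherwise, let $\delta$ be the cycle through $\rho_s$, $\rho_t$ and the columns $c,c'$, oriented like $\gamma$. Its only arc not on $\gamma$ is $(s,c')\to\rho_s$. On this arc $C$ and $C'$ have the same value, $0$ or $1$, so one of $C+\delta$ and $C'-\delta$ is in the fiber. Since $\gamma-\delta$ is a simple cycle with fewer row nodes, we are done.
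\end{proof}

\begin{proposition}\label{prop:columns}
Let $D$ be a quadrant diagram with $\mu(D)>k\geq1$, and put $\lambda=\lceil\log_2(k+1)\rceil$. Then some subdiagram with at most $10k\lambda$ columns has $\mu>k$.
\end{proposition}

\begin{proof}
Say that two columns \emph{conflict} if the diagram they form has $\mu\geq2$. If there are $k$ disjoint conflicting pairs, then we are done by Lemma~\ref{lem:combine}. Otherwise, there is a set $J_0$ of fewer than $2k$ columns outside of which no two columns conflict.

\smallskip
\noindent\emph{Step 1: Nesting.}
Let $c,c'\notin J_0$. We claim that for fixed $i$, the sets $\{j\mid(i,j)\in\Phi(c)\}$ and $\{j\mid(i,j)\in\Phi(c')\}$ are nested. If not, we may assume that $(i,j)\in\Phi(c)\setminus\Phi(c')$ and $(i,j')\in\Phi(c')\setminus\Phi(c)$ with $j<j'$. Then $(j,j')\in\Phi(c')$. By Lemma~\ref{lem:lowest} we obtain elements of equal weight with lowest forms $y_{ij}y_{jj'}$ and $y_{ij'}$, so $c$ and $c'$ conflict.

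The same holds with the second coordinate fixed. Indeed, if $(i,j)\in\Phi(c)\setminus\Phi(c')$ and $(i',j)\in\Phi(c')\setminus\Phi(c)$ with $i<i'$, then $(i,i')\in\Phi(c)$, and we use $y_{ii'}y_{i'j}$ and $y_{ij}$.

\smallskip
\noindent\emph{Step 2: Covering.}
For any column $c$, let $H_c$ be the bipartite graph on $([n]\setminus D_c)\sqcup D_c$ whose edges are the pairs in $\Phi(c)$ that also lie in $\Phi(c')$ for some $c'\neq c$. Among any three disjoint edges there is one, say $(i,j)\in\Phi(c)\cap\Phi(c')$, such that the three edges have endpoints $i'\notin D_c$ and $j'\in D_c$ with $i'<i<j<j'$. The lowest forms
\[y_{i'j}y_{ij'}-y_{i'j'}y_{ij}\quad\text{(from $c$)}\qquad\text{and}\qquad y_{i'j'}\cdot y_{ij}\quad\text{(from $c$ and $c'$)}\]
show that $\mu\geq2$ on these four rows and two columns. So if some $H_c$ has $3\lambda$ disjoint edges, then Lemma~\ref{lem:combine} gives at most $\lambda+1$ columns with $\mu\geq2^\lambda>k$, and we are done.

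By K\"onig's theorem, we may now assume that every $H_c$ has a vertex cover of size less than $3\lambda$. Let $J\supseteq J_0\cup\{c\}$ be a set of columns. At each vertex of the cover, choose a column outside $J$, if there is one, whose set in Step 1 is largest. This shows:
\begin{itemize}
\item[($*$)] There are at most $3\lambda$ columns outside $J$ whose sets $\Phi$ together contain $\Phi(c)\cap\bigcup_{c'\notin J}\Phi(c')$.
\end{itemize}

\smallskip
\noindent\emph{Step 3: Removing a common factor.}
Take a fiber whose weight space has dimension greater than $k$. Choose $C^0$ in it and put $U_0=\CC p_{C^0}$. Suppose that $t<k$ and that a subspace $U_t\supseteq U_0$ of dimension $t+1$ has been constructed. By Lemma~\ref{lem:connected}, the fiber contains $C$ and $C'$, differing only in two columns $c_t,c_t'$, with $p_C\in U_t$ and $p_{C'}\notin U_t$. Put $U_{t+1}=U_t+\CC p_{C'}$. If $f_t$ is the product of the minors of $C$ in these two columns, then $f_tU_{t+1}\subseteq\M_{(c_t,c_t')}U_t$. Hence
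\[f_0\cdots f_{k-1}U_k\subseteq p_{C^0}\M_E,\qquad E=(c_0,c_0',\ldots,c_{k-1},c_{k-1}').\]
Let $h$ be the greatest common divisor of $U_k$ in the polynomial ring $\CC[Z^\circ]$ of Proposition~\ref{prop:model}. Divisors of weight vectors are weight vectors, so $U=U_k/h$ is a $(k+1)$-dimensional space of polynomials of a single weight. We have $hU\subseteq\M_D$ and $gU\subseteq\M_E$, where $g=hf_0\cdots f_{k-1}/p_{C^0}$. Since $U$ has no common factor, $g\in\CC[Z^\circ]$. Parts (ii) and (iii) of Proposition~\ref{prop:model} give
\begin{equation}\label{eq:poles}
\pole_\beta(u)\leq\min\{m_\beta(D),m_\beta(E)\}\qquad\text{for all }u\in U\text{ and all }\beta.
\end{equation}

Let $J$ initially consist of $J_0$ and the columns in $E$. For each of the $2k$ entries $c$ of $E$ in turn, enlarge $J$ by the columns given by ($*$). At the end, $|J|\leq4k+6k\lambda\leq10k\lambda$. Fix $\beta$. Either $J$ contains every column whose set $\Phi$ contains $\beta$, or each entry $c$ of $E$ with $\beta\in\Phi(c)$ caused a new such column to be added. In both cases $m_\beta(J)$ is at least the right side of \eqref{eq:poles}. So $U\subseteq\M_J$ by Proposition~\ref{prop:model}(ii).
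\end{proof}

\begin{proposition}\label{prop:rows}
Let $D$ be a quadrant diagram with $m$ columns and $\mu(D)>k\geq1$. Then some subdiagram with at most $72m(k+1)$ rows has $\mu>k$.
\end{proposition}

\begin{proof}
Assume that every subdiagram with fewer than $n$ rows has $\mu\leq k$. We bound $n$, and may suppose that $n>2k+2$. Discard the columns with $\Phi(c)=\emptyset$. For the others, put $a_c=\min([n]\setminus D_c)$, $b_c=\max D_c$ and $I_c=[a_c,b_c]$, and say that $c$ \emph{spans} the rows of $I_c$. If $C_c\leq D_c$, then these sets agree outside $I_c$, and
\begin{equation}\label{eq:span}
\det Y[C_c,D_c]=\det Y[C_c\cap I_c,D_c\cap I_c].
\end{equation}

A row is \emph{shared} if at least two columns span it, and \emph{private} if exactly one does. It is \emph{empty} if it lies in none of the columns spanning it, \emph{full} if it lies in all of them, and \emph{mixed} otherwise. The spanned rows fall into at most $2m$ intervals, called \emph{stretches}, on which the set of spanning columns is constant.

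By Jacobi's identity for complementary minors, complementing all columns and reversing the order of the rows changes the $p_C$ only by signs and by the automorphism $Y\mapsto w_0(Y^{-1})^{T}w_0$ of $N$. This operation preserves $\mu$, commutes with deleting rows, reflects the intervals $I_c$, and interchanges empty and full rows. Our arguments about empty rows do not use the quadrant hypothesis, so they apply to full rows as well.

Fix a fiber whose weight space $V$ has dimension greater than $k$, and a diagram $C$ in this fiber.

\smallskip
\noindent\emph{Step 1: The diagrams $C$ and $D$ differ in every row that is not mixed.}
Suppose that they agree in an empty row $t$. Counting boxes in row $t$ shows that every diagram in the fiber agrees with $D$ there. By \eqref{eq:span}, no element of $V$ involves a variable with an index $t$. So restriction to $N_{[n]\setminus\{t\}}$ is injective on $V$, a contradiction. In particular, every row is shared or private.

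\smallskip
\noindent\emph{Step 2: There are at most $2mk$ mixed rows.}
Among the columns spanning a given stretch, let $c$ have the least threshold $h_c$ and let $c'$ have the greatest. Every mixed row $t$ of the stretch lies in $D_c\setminus D_{c'}$. Thus $(a,t)\in\Phi(c)$ and $(t,b)\in\Phi(c')$, where $a=a_c$ and $b=b_{c'}$. The lowest forms $y_{at}y_{tb}$ are independent and have equal weight. So $k+1$ such rows would give $\mu>k$ on $k+3<n$ rows.

\smallskip
\noindent\emph{Step 3: There are at most $3m(k+1)$ shared empty rows.}
We first show that for $c\neq c'$, at most $k+1$ empty rows lie in $(C_c\setminus D_c)\cap I_{c'}$. The order-preserving bijection $j\colon C_c\setminus D_c\to D_c\setminus C_c$ satisfies $j(t)>t$. Given $k+2$ such rows, choose among them $T=\{t_0<\cdots<t_k\}$ with $b=b_{c'}\notin j(T)$, and put $G=\{j(t_1),\ldots,j(t_k)\}$. Then $T\setminus\{t_s\}\leq G$ for each $s$. Lemma~\ref{lem:lowest} gives elements of equal weight with lowest forms
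\[y_{t_sb}\,\det Y[T\setminus\{t_s\},G],\qquad 0\leq s\leq k.\]
These are independent because $b\notin G$. So $\mu>k$ on $2k+2<n$ rows, a contradiction.

By Step 1, we can assign to each shared empty row $t$ a column $c$ with $t\in C_c\setminus D_c$. Consider first the rows $t$ spanned by another column $c'$ with $b_{c'}\geq b_c$. For fixed $c$, a column $c'$ that works for the first such row spans all the later ones. So there are at most $m(k+1)$ rows of this kind. For each remaining row, $c$ is the unique spanning column with greatest $b_c$, and so is determined by the stretch. Taking for $c'$ any other column spanning that stretch, we find at most $2m(k+1)$ such rows.

Steps 2 and 3, with the analogue of Step 3 for full rows, show that there are at most $8m(k+1)$ shared rows.

\smallskip
\noindent\emph{Step 4: If $A$ is the set of shared rows in $I_c$, then $I_c$ has at most $4|A|$ private rows.}
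By Step 1, the private rows of $I_c$ form a union $F\sqcup G$ with $F\subseteq C_c\setminus D_c$ and $G\subseteq D_c\setminus C_c$. Every $C'$ in the fiber agrees with $C$ in these rows, since only column $c$ can vary there. Put $A'=C'_c\cap A$ and $B=D_c\cap A$. Then
\begin{equation}\label{eq:private}
\pm p_{C'}=\det Y[F\cup A',G\cup B]\cdot u_{C'},
\end{equation}
where we list $F$ and $G$ first in the minor, and $u_{C'}$ involves no variable with an index in $F\cup G$.

Expand \eqref{eq:private} in the variables that do have such an index. Each monomial comes from a pair $X\subseteq A$, $X'\subseteq B$ and a bijection $F\cup X\to G\cup X'$ that increases every element and sends $X$ into $G$. Call $(X,X')$ \emph{feasible} if such a bijection exists. Up to a sign independent of $C'$, the coefficient of the monomial is
\[\operatorname{sgn}(X,A'\setminus X)\,\det Y[A'\setminus X,B\setminus X']\;u_{C'}\]
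if $X\subseteq A'$, and zero otherwise. Here $\operatorname{sgn}$ is the sign of the shuffle. Thus the linear relations among the polynomials \eqref{eq:private} are exactly the relations that hold among these coefficients for every feasible pair.

Suppose we find $f\in F$ and $g\in G$ such that all feasible pairs stay feasible when $f$ and $g$ are removed. Removing them from \eqref{eq:private} then creates no new relations. It produces elements of a single weight space of the diagram without rows $f$ and $g$, which therefore has $\mu>k$. So it suffices to find such $f$ and $g$ when $|F|+|G|>4|A|$.

Let the elements of $A$, one at a time, each take the least untaken element of $G$ greater than itself, if there is one. As in the parking process, the set $G_0$ of elements taken is unchanged by transposing two consecutive turns, so it is independent of the order. If $(X,X')$ is feasible and $X$ goes first, then $X$ takes the least subset $G_X\subseteq G$, in the order $\leq$, with $X\leq G_X$. Hence $G_X\subseteq G_0$. Symmetrically, there is a set $F_0\subseteq F$ of size at most $|A|$ that contains, for every feasible pair, the greatest subset $F_{X'}\subseteq F$ with $F_{X'}\leq X'$. By these extremal choices, feasibility implies $F\setminus F_{X'}\leq G\setminus G_X$. Therefore
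\[\psi(t)=\min_{(X,X')\text{ feasible}}\Bigl(|(F\setminus F_{X'})\cap[t]|-|(G\setminus G_X)\cap[t]|\Bigr)\]
is nonnegative, and $\psi(0)=\psi(n)=0$.

The path $\psi$ rises by $1$ at each row of $F\setminus F_0$ and falls by $1$ at each row of $G\setminus G_0$. It changes by at most $1$ at the rows of $F_0\cup G_0$, and is constant elsewhere. Match its rises with its falls like parentheses. If $|F|+|G|>4|A|\geq2|F_0\cup G_0|$, then some $f\in F\setminus F_0$ is matched with some $g\in G\setminus G_0$. Since $\psi\geq1$ on $[f,g)$, all the inequalities $F\setminus F_{X'}\leq G\setminus G_X$ survive the removal of $f$ and $g$, as required.

\smallskip
Among three intervals with a common point, one lies in the union of the other two. So each shared row is spanned by at most two columns that span a private row. By Step 4, there are at most eight times as many private rows as shared rows. Thus $n\leq9\cdot8m(k+1)$.
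\end{proof}

\section{Pattern avoidance conditions for bounded coefficients}\label{sec:patterns}

We now return to permutations.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Suppose that $\mu(D(w))>k$. Propositions~\ref{prop:columns} and~\ref{prop:rows} give $R,J\subseteq[n]$ with
\[\mu(D(w)[R,J])>k,\qquad|J|\leq10k\lceil\log_2(k+1)\rceil,\qquad|R|\leq72(k+1)|J|.\]
Let $\sigma$ be the pattern of $w$ in the positions $R\cup J$. Its length is at most $73(k+1)|J|$, and $D(w)[R,J]$ is a subdiagram of $D(\sigma)$. So $\Sch_\sigma$ has a coefficient greater than $k$ by Theorem~\ref{thm:kp}. Conversely, any permutation containing such a pattern has such a coefficient, by \eqref{eq:maps}. There are only finitely many patterns of bounded length.
\end{proof}

The length must grow at least linearly in $k$. For $k=1$, the permutation below is $125634$, one of the twelve patterns of \cite{FMS}.

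\begin{proposition}\label{prop:lower}
Let $w=1,2,2k+3,2k+4,3,4,\ldots,2k+2$. Then $\Sch_w$ has a coefficient equal to $k+1$, while for every proper pattern $\sigma$ of $w$, all coefficients of $\Sch_\sigma$ are at most $k$.
\end{proposition}

\begin{proof}
The Schur polynomial $s_{(a,a)}(x_1,\ldots,x_4)$ is the character of the degree $a$ part of the Pl\"ucker coordinate ring of $\mathrm{Gr}(2,4)$. The monomials not divisible by $p_{14}p_{23}$ form a basis of this ring. Two of them have equal weight exactly when they differ by trading factors $p_{12}p_{34}$ for factors $p_{13}p_{24}$. So the largest coefficient is $\lfloor a/2\rfloor+1$. Now $\Sch_w$ is the case $a=2k$, and deleting one of the last $2k$ entries gives the case $a=2k-1$. Deleting one of the first four gives $s_{(2k,2k)}(x_1,x_2,x_3)$ or $s_{(2k)}(x_1,x_2,x_3)$, whose coefficients are $0$ or $1$.
\end{proof}

\section{Inclusion-exclusion inequalities for dual characters}\label{sec:ie}

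In this section we prove Theorem~\ref{thm:ie2}, which allows rows and columns to be deleted independently, and deduce Theorem~\ref{thm:ie}. Deleting rows will give a complex that is exact except at its first term, and deleting columns one that is exact except at its last term. Together they confine the cohomology of a double complex to a single degree.

Call a finite complex $0\to A_r\to\cdots\to A_1\to A_0$ \emph{acyclic} if it is exact at every $A_i$ with $i>0$. Breaking it into short exact sequences from the left gives the following standard fact.

\begin{lemma}\label{lem:sections}
If the terms of an acyclic complex of sheaves have no higher cohomology, then its complex of global sections is acyclic.
\end{lemma}

The key step concerns rows. All maps in the complexes below carry the usual Koszul signs.

\begin{proposition}\label{prop:rowexact}
Let $D$ be a quadrant diagram and $K\subseteq[n]$. The complex of restriction maps
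\[\M_D\to\bigoplus_{A\subseteq K,\ |A|=1}\M_{D[[n]\setminus A,[m]]}\to\bigoplus_{A\subseteq K,\ |A|=2}\M_{D[[n]\setminus A,[m]]}\to\cdots\to0\]
is exact except at its first term.
\end{proposition}

\begin{proof}
Let $T=\bigotimes_c\bigwedge^{|D_c|}\CC^n$ and $v=\bigotimes_ce_{D_c}\in T$. For $R\subseteq[n]$, let $\GL_R\subseteq\GL_n$ act on the coordinates in $R$, and put
\[S_R=\Span(N_R\cdot v),\qquad W_R=\Span(\GL_R\cdot v).\]
The coordinates of $Y\cdot v$ are the $p_C$. So $S_R$ is dual to $\M_{D[R,[m]]}$, and inclusions are dual to restrictions. We must show that the complex $S_\bullet$ of inclusions, with $p$th term $\bigoplus_{A\subseteq K,\,|A|=p}S_{[n]\setminus A}$, is acyclic. We first treat the analogous complex $W_\bullet$.

\smallskip
\noindent\emph{Step 1: The complex $W_\bullet$ is acyclic.}
Let $\Lambda=\bigwedge^\bullet\CC^m$. We have
\[T\subseteq\bigl(\textstyle\bigwedge^\bullet\CC^n\bigr)^{\otimes m}\cong\bigwedge^\bullet(\CC^n\otimes\CC^m)\cong\Lambda^{\otimes n},\]
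and $v$ corresponds to $\pm u_1\otimes\cdots\otimes u_n$, where $u_i$ is the wedge of the basis vectors indexed by $\{c\mid i\in D_c\}$. Put $u_R=\bigotimes_{i\in R}u_i$, and let $W'_R\subseteq\Lambda^{\otimes R}$ be the $\GL_m$-module it generates.

By skew Howe duality \cite{Howe}, the operators from $\GL_R$ span the algebra of all $\GL_m$-endomorphisms of $\Lambda^{\otimes R}=\bigwedge^\bullet(\CC^R\otimes\CC^m)$. By complete reducibility, every $\GL_m$-map $W'_R\to\Lambda^{\otimes R}$ extends to such an endomorphism. Hence there is an isomorphism
\begin{equation}\label{eq:howe}
\Hom_{\GL_m}(W'_R,\Lambda^{\otimes R})\xrightarrow{\ \sim\ }W_R,\qquad\varphi\mapsto\varphi(u_R)\otimes u_{[n]\setminus R},
\end{equation}
with the tensor factors placed in their natural order. (Tensoring and wedging with $u_{[n]\setminus R}$ differ by a sign on each weight space of $\GL_R$, which does not affect the image.) For $i\notin R$, the inclusion $W_R\subseteq W_{R\cup\{i\}}$ corresponds to the map
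\begin{equation}\label{eq:diff}
\varphi\mapsto(\varphi\otimes\mathrm{id}_\Lambda)|_{W'_{R\cup\{i\}}}.
\end{equation}

Apply Lemma~\ref{lem:unflagged} to the transpose of $D$. We obtain a variety $X$ with line subbundles $\LL_i^{-1}\subseteq\OO_X\otimes\Lambda$, one for each row $i$, such that $\LL_R$ has no higher cohomology and $H^0(X,\LL_R)=(W'_R)^*$. Each map $\OO_X\to\LL_i\otimes\Lambda$ is a locally split injection. So the complex
\[\bigotimes_{i\in K}\bigl(\OO_X\to\LL_i\otimes\Lambda\bigr)\ \otimes\ \bigotimes_{i\notin K}(\LL_i\otimes\Lambda)\]
is acyclic. Its terms are sums of the bundles $\LL_R\otimes\Lambda^{\otimes R}$ with $R=[n]\setminus A$ and $A\subseteq K$. By Lemma~\ref{lem:sections}, the spaces of global sections $\Hom(W'_R,\Lambda^{\otimes R})$ form an acyclic complex. Its maps are given by \eqref{eq:diff} and are $\GL_m$-equivariant. Taking invariants is exact, and by \eqref{eq:howe} it yields $W_\bullet$.

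\smallskip
\noindent\emph{Step 2: Passing to $S_\bullet$.}
Let $D^+$ be the quadrant diagram obtained by adding to $D$ a further $m$ copies of each column $[b]$, $b\in[n]$. Its vector is $v\otimes v_\eta$, where $v_\eta$ is a highest weight vector of the irreducible module $V_\eta$ with $\eta=m\cdot(n,n-1,\ldots,1)$. Every weight $\alpha$ of $T$ has entries between $0$ and $m$, so $\eta+\alpha$ is dominant. By the Weyl character formula, $T\otimes V_\eta$ therefore has exactly $\dim T$ irreducible summands.

Let $\mathfrak n^-$ be the Lie algebra of strictly lower triangular matrices. The subspace $\mathfrak n^-(T\otimes V_\eta)$ has codimension $\dim T$, one for each summand. Since $T\otimes v_\eta$ generates $T\otimes V_\eta$ over $U(\mathfrak n^-)$, we get
\[T\otimes V_\eta=(T\otimes v_\eta)\oplus\mathfrak n^-(T\otimes V_\eta).\]
Let $\pi$ be the projection onto the first summand. By the Poincar\'e--Birkhoff--Witt theorem, the spaces of Step 1 for $D^+$ are $W_R^+=U(\mathfrak n_R^-)(S_R\otimes v_\eta)$, where $\mathfrak n^-_R=\mathfrak n^-\cap\mathfrak{gl}_R$. Hence $\pi(W_R^+)=S_R\otimes v_\eta\subseteq W_R^+$ for every $R$. So $S_\bullet$ is a direct summand of $W^+_\bullet$, which is acyclic by Step 1.
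\end{proof}

Put $z_i=x_i/x_{i+1}$. The weights of $\CC[N]$ are the monomials $z^\gamma$ with $\gamma\in\Z_{\geq0}^{n-1}$. For a fixed diagram $D$, write $\M(R,J)=\M_{D[R,J]}$ and
\[P(R,J)=\frac{\chi_{D[R,J]}}{x^{D[R,J]}}=\sum_\gamma\dim\M(R,J)_\gamma\,z^\gamma.\]

\begin{theorem}\label{thm:ie2}
Let $D$ be a quadrant diagram, let $K\subseteq[n]$ and $L\subseteq[m]$, and set
\[\Delta=\sum_{A\subseteq K}\sum_{B\subseteq L}(-1)^{|A|+|B|}P([n]\setminus A,[m]\setminus B).\]
\begin{itemize}
\item[(a)] We have $\Delta\in\Z_{\geq0}[z_1-1,\ldots,z_{n-1}-1]$.
\item[(b)] If the sets $\Phi(c)$, $c\in L$, are pairwise disjoint, then $\Delta\in\Z_{\geq0}[z_1,\ldots,z_{n-1}]$.
\end{itemize}
\end{theorem}

\begin{proof}
For $R\subseteq[n]$, let $Z_R$ be the variety of Proposition~\ref{prop:model} for $D[R,[m]]$.

We start with (b). The function $1$ is a section of each $\LL_c$ on $Z_R$. For $c\in L$, the divisors of these sections are sums of disjoint sets of components of a normal crossing divisor. So the sections form a regular sequence wherever they all vanish, and their Koszul complex is acyclic. Tensor it with $\LL_{[m]}$. By Proposition~\ref{prop:model}(ii) and Lemma~\ref{lem:sections}, the complex of inclusions
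\begin{equation}\label{eq:koszul}
\cdots\to\bigoplus_{B\subseteq L,\ |B|=2}\M(R,[m]\setminus B)\to\bigoplus_{B\subseteq L,\ |B|=1}\M(R,[m]\setminus B)\to\M(R,[m])
\end{equation}
is acyclic. Inclusions commute with restrictions, so we have a double complex
\begin{equation}\label{eq:double}
\mathcal C^{p,-q}=\bigoplus_{A\subseteq K,\ |A|=p}\ \ \bigoplus_{B\subseteq L,\ |B|=q}\M([n]\setminus A,[m]\setminus B),\qquad p,q\geq0.
\end{equation}
For fixed $q$, its cohomology lies at $p=0$, by Proposition~\ref{prop:rowexact} for the diagrams $D[[n],[m]\setminus B]$. So the total complex has no cohomology in positive degrees. For fixed $p$, its cohomology lies at $q=0$, by \eqref{eq:koszul}. So the total complex has no cohomology in negative degrees. All maps preserve weights, and therefore the graded Euler characteristic $\Delta$ is the character of $H^0$. This proves (b).

For (a) we replace $1$ by generic sections. To keep track of weights we work on a mixing space, a device used for positivity in equivariant $K$-theory by Anderson, Griffeth and Miller \cite{AGM}. Fix $d\in\Z_{\geq0}^{n-1}$. Put
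\[\Omega=\prod_i\bigl(\CC^{d_i+1}\setminus\{0\}\bigr),\qquad\mathbb T=(\CC^*)^{n-1},\qquad\PP=\Omega/\mathbb T=\prod_i\PP^{d_i}.\]
Let $\mathcal S$ be the $\Z^{n-1}$-graded polynomial ring of $\prod_i\CC^{d_i+1}$. For a space $\M$ graded by $\Z_{\geq0}^{n-1}$ and for $e\in\{0,d\}$, set $\Gamma_e\M=\bigoplus_\gamma\M_\gamma\otimes\mathcal S_{\gamma-e}$. This functor is exact. Since $\dim\mathcal S_{\gamma-d}=\prod_i\binom{\gamma_i}{d_i}$, the dimension of $\Gamma_d\M(R,J)$ is the coefficient of $\prod_i(z_i-1)^{d_i}$ in $P(R,J)$.

Identify $\mathbb T$ with the diagonal matrices modulo scalars by means of the coordinates $z_i$. Let $\widetilde Z_R$ be the quotient of $\Omega\times Z_R$ by the action $t\cdot(\omega,\zeta)=(t\omega,t^{-1}\zeta)$. It is a smooth variety, and a locally trivial bundle over $\PP$ with fiber $Z_R$. The divisors defining the $\LL_c$ are $\mathbb T$-stable, so they define line bundles $\widetilde\LL_c$ on $\widetilde Z_R$. By Proposition~\ref{prop:model}(ii), the direct image of $\widetilde\LL_J$ on $\PP$ is $\bigoplus_\gamma\M(R,J)_\gamma\otimes\OO(\gamma)$, and its higher direct images vanish. As $\gamma_i-d_i\geq-d_i$, the bundles $\OO(\gamma-d)$ have no higher cohomology. Hence $\widetilde\LL_J\otimes\OO(-d)$ has no higher cohomology, and its space of sections is $\Gamma_d\M(R,J)$. Moreover $\widetilde\LL_c$ is generated by $\Gamma_0\M(R,\{c\})$, because $\LL_c$ and the $\OO(\gamma)$ are globally generated.

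Choose generic elements $s_c\in\Gamma_0\M([n],\{c\})$ for $c\in L$. By \eqref{eq:maps}, they restrict to generic elements of $\Gamma_0\M(R,\{c\})$ for each of the finitely many sets $R$. Their common zero locus in $\widetilde Z_R$ is therefore empty or of codimension $|L|$, so their Koszul complex is acyclic. Tensor it with $\widetilde\LL_{[m]}\otimes\OO(-d)$ and apply Lemma~\ref{lem:sections}. We find that \eqref{eq:koszul} is acyclic once $\Gamma_d$ is applied to its terms and the inclusions are replaced by multiplication by the $s_c$.

These multiplications commute with restrictions. So applying $\Gamma_d$ to the terms of \eqref{eq:double} again gives a double complex, whose total cohomology lies in degree $0$ by the same argument. Its Euler characteristic is thus nonnegative, and it equals the coefficient of $\prod_i(z_i-1)^{d_i}$ in $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ie}]
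Take $D=D(w)$. By Theorem~\ref{thm:kp} and the definition of $M_A$,
\[\frac{F_{w,K}}{M_{[n]}}=\sum_{A\subseteq K}(-1)^{|A|}P([n]\setminus A,[n]\setminus A).\]
Let $\rho_i$ and $\xi_i$ be commuting symbols standing for the deletion of row $i$ and of column $i$. The sum above corresponds to
\[\prod_{i\in K}(1-\rho_i\xi_i)=\sum_{L\subseteq K}\ \prod_{i\in K\setminus L}(1-\rho_i)\prod_{c\in L}\rho_c(1-\xi_c).\]
The term indexed by $L$ is the polynomial $\Delta$ of Theorem~\ref{thm:ie2} for the diagram $D[[n]\setminus L,[n]]$, the rows $K\setminus L$ and the columns $L$. Its variables are ratios $x_i/x_j=z_i\cdots z_{j-1}$ with $i<j$, and $x_i/x_j-1\in\Z_{\geq0}[z_1-1,\ldots,z_{n-1}-1]$. This proves (a).

For (b), observe that $\Phi(c)=\{(i,j)\mid i<j<c,\ w_i<w_c<w_j\}$. So for $c<c'$, the sets $\Phi(c)$ and $\Phi(c')$ meet exactly when $c$ and $c'$ are the last two positions of an occurrence of $1423$ or $1432$. Disjointness persists when rows are deleted, so Theorem~\ref{thm:ie2}(b) applies to every term.
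\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gao}]
The number $F_{w,K}(1,\ldots,1)$ is the constant term of the expansion in Theorem~\ref{thm:ie}(a). For $\sigma\in S_r$, put $c_\sigma=F_{\sigma,[r]}(1,\ldots,1)$, with $c_\sigma=1$ when $r=0$. By M\"obius inversion on the subsets of $[n]$, the number $\Sch_w(1,\ldots,1)$ equals $\sum_{A\subseteq[n]}c_{w\setminus A}$.
\end{proof}

M\'esz\'aros and Tanjaya \cite{MT} noted that $F_{w,K}$ can have a negative coefficient, and asked whether other monomials in place of the $M_A$ would repair this for all permutations. We close by showing that they would not.

\begin{example}\label{ex:fail}
Let $w=15234$, and let $h_r$ be the complete homogeneous polynomial of degree $r$ in $x_1,x_2$. For $A\subseteq\{3,4,5\}$ we have $\Sch_{w\setminus A}=h_{3-|A|}$. Suppose that monomials $M'_A$, with $M'_\emptyset=1$, made all the sums $F_{w,K}$ coefficientwise nonnegative. Taking $|K|=1$ forces $M'_{\{c\}}\in\{x_1,x_2\}$ for $c=3,4,5$. So two of these monomials coincide, say $M'_{\{c\}}=M'_{\{c'\}}=x_1$. For $K=\{c,c'\}$ the sum is then
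\[h_3-2x_1h_2+M'_Kh_1=x_2^3-x_1h_2+M'_Kh_1.\]
The two terms of $M'_Kh_1$ cannot cancel the three terms of $x_1h_2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AGM} D.~Anderson, S.~Griffeth, and E.~Miller. Positivity and Kleiman transversality in equivariant $K$-theory of homogeneous spaces. \emph{J. Eur. Math. Soc.} 13 (2011), 57--84.

\bibitem{BGGL} H.~Bai, F.~Gu, P.~L. Guo, and J.~Liu. Principal specializations of Grothendieck polynomials. arXiv:2605.10276.

\bibitem{BP} S.~Billey and B.~Pawlowski. Permutation patterns, Stanley symmetric functions, and generalized Specht modules. \emph{J. Combin. Theory Ser. A} 127 (2014), 85--120.

\bibitem{BK} M.~Brion and S.~Kumar. \emph{Frobenius Splitting Methods in Geometry and Representation Theory}. Birkh\"auser, 2005.

\bibitem{Den} H.~Dennin. Pattern bounds for principal specializations of $\beta$-Grothendieck polynomials. \emph{Algebr. Comb.} 8 (2025), no.~3.

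\bibitem{FMS} A.~Fink, K.~M\'esz\'aros, and A.~St.~Dizier. Zero-one Schubert polynomials. \emph{Math. Z.} 297 (2021), 1023--1042.

\bibitem{Gao} Y.~Gao. Principal specializations of Schubert polynomials and pattern containment. \emph{European J. Combin.} 94 (2021), 103291.

\bibitem{GL} P.~L. Guo and Z.~Lin. Schubert polynomials and patterns in permutations. arXiv:2412.02932.

\bibitem{GLP} P.~L. Guo, Z.~Lin, and S.~C.~Y. Peng. Zero-one dual characters of flagged Weyl modules. arXiv:2411.10933.

\bibitem{Howe} R.~Howe. Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond. In \emph{The Schur Lectures (1992)}, Israel Math. Conf. Proc. 8 (1995), 1--182.

\bibitem{KP} W.~Kra\'skiewicz and P.~Pragacz. Schubert functors and Schubert polynomials. \emph{European J. Combin.} 25 (2004), 1327--1344.

\bibitem{LM} V.~Lakshmibai and P.~Magyar. Standard monomial theory for Bott--Samelson varieties of $GL(n)$. \emph{Publ. Res. Inst. Math. Sci.} 34 (1998), 229--248.

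\bibitem{LS} A.~Lascoux and M.-P. Sch\"utzenberger. Polyn\^omes de Schubert. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 294 (1982), 447--450.

\bibitem{Mag} P.~Magyar. Schubert polynomials and Bott--Samelson varieties. \emph{Comment. Math. Helv.} 73 (1998), 603--636.

\bibitem{MT} K.~M\'esz\'aros and A.~Tanjaya. Inclusion-exclusion on Schubert polynomials. arXiv:2102.11179.

\bibitem{Rys} H.~J. Ryser. Combinatorial properties of matrices of zeros and ones. \emph{Canad. J. Math.} 9 (1957), 371--377.

\bibitem{Wei} A.~E. Weigandt. Schubert polynomials, 132-patterns, and Stanley's conjecture. \emph{Algebr. Comb.} 1 (2018), 415--423.

\end{thebibliography}

\end{document}
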